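\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}_n\,}
\newcommand{\Elog}{\mathbb{E}^{\log}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title[Two-point Elliott at almost all scales]{A short proof of the two-point Elliott conjecture at almost all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

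\begin{abstract}
Let $f_1,f_2:\N\to\D$ be multiplicative, with $f_1$ non-pretentious. Klurman, Mangerel and Ter\"av\"ainen proved that the correlations
$$\frac1x\sum_{n\le x}f_1(n+h_1)f_2(n+h_2),\qquad h_1\ne h_2,$$
tend to $0$ along a set of $x$ of upper logarithmic density $1$. We give a short proof whose only non-classical input is the Matom\"aki--Radziwi\l{}\l{} theorem on short averages. The main point is that an elementary orthogonality argument reduces the problem to logarithmically averaged autocorrelations of $f_1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,f_2$ be multiplicative functions with values in $\D=\{z\in\mathbb{C}:|z|\le1\}$, and let $h_1,h_2\in\N$ be distinct. This note is about cancellation in the averages
\begin{align}\label{eq:corr}
\frac1x\sum_{n\le x}f_1(n+h_1)f_2(n+h_2).
\end{align}
The basic obstruction comes from twisted Dirichlet characters, and it is measured by the distance of Granville and Soundararajan~\cite{GS}.

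\begin{definition}[Non-pretentious functions]
For $f,g:\N\to\D$, put
$$\D(f,g;x)^2:=\sum_{p\le x}\frac{1-\Re(f(p)\overline{g(p)})}{p}.$$
A multiplicative function $f:\N\to\D$ is \emph{non-pretentious} if $\D(f,\chi(n)n^{it};\infty)=\infty$ for every Dirichlet character $\chi$ and every $t\in\mathbb{R}$.
\end{definition}

Elliott~\cite{elliott} conjectured that~\eqref{eq:corr} tends to $0$ whenever $f_1$ is non-pretentious. Matom\"aki, Radziwi\l{}\l{} and Tao~\cite{MRT} disproved this and proposed making the hypothesis uniform in $t$. Under the uniform hypothesis, Tao~\cite{tao} proved the logarithmically averaged conjecture, and Tao and Ter\"av\"ainen removed the logarithmic weight at most scales.

\begin{theoremA}[{\cite[Corollary 1.13]{tt-ant}}]
If $\inf_{|t|\le x}\D(f_1,\chi(n)n^{it};x)\to\infty$ as $x\to\infty$ for each Dirichlet character $\chi$, then~\eqref{eq:corr} tends to $0$ along a set of logarithmic density $1$.
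\end{theoremA}

Quantitative results of this type appear in~\cite{HR,pilatte,tt-quant}, and the recent preprint~\cite{openai} obtains convergence at all scales under uniform non-pretentiousness. These works need much heavier machinery, and we use none of them.

Under Elliott's original hypothesis, Frantzikinakis, Lema\'nczyk and de la Rue~\cite[Appendix C]{flr}, building on Klurman~\cite{klurman}, showed that the logarithmic autocorrelations of $f_1$ vanish along a subsequence. Klurman, Mangerel and Ter\"av\"ainen~\cite[Theorem 1.2]{KMT} proved the following stronger statement, in which $\delta^+_{\log}$ denotes upper logarithmic density.

\begin{theorem}[Klurman--Mangerel--Ter\"av\"ainen]\label{thm:main}
Given multiplicative functions $f_1,f_2:\N\to\D$ with $f_1$ non-pretentious, one can find $\mathcal{X}\subset\N$ such that $\delta^+_{\log}(\mathcal{X})=1$ and
$$\lim_{\substack{x\to\infty\\ x\in\mathcal{X}}}\frac1x\sum_{n\le x}f_1(n+h_1)f_2(n+h_2)=0$$
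for all distinct $h_1,h_2\in\N$.
\end{theorem}

The proof in~\cite{KMT} has two cases. Functions that stay fairly close to twisted characters are handled by the fundamental lemma of the sieve and estimates for smooth numbers. For the others, an entropy decrement estimate for unweighted averages is quoted from~\cite{tt-ant}. It is combined with a bound extracted from~\cite{tao}, which rests on the circle method, a restriction estimate for the primes and the short exponential sum estimate of~\cite{MRT}.

Our purpose is to give a simpler proof. It needs neither this dichotomy nor any of the estimates just listed, and the one entropy inequality it uses is proved in full. Apart from textbook results, among them Vinogradov's theorem on the equidistribution of $p\alpha$, we quote only the Matom\"aki--Radziwi\l{}\l{} theorem.

\subsection{The two steps of the proof}

The first step concerns a single function and logarithmic averages, written $\Elog$.

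\begin{proposition}[Logarithmic autocorrelations]\label{prop:auto}
Let $f:\N\to\D$ be a non-pretentious multiplicative function. Then there are positive integers $X_1<X_2<\cdots$ such that
\begin{align}\label{eq:orth}
\lim_{k\to\infty}\Elog_{n\le X_k}f(mn+a)\overline{f}(mn+b)=0\quad\text{for all $m\in\N$ and distinct $a,b\in\Z$.}
\end{align}
\end{proposition}

The second step brings in the other function and removes the logarithmic weight.

\begin{proposition}[From logarithmic to unweighted correlations]\label{prop:transfer}
Let $f,g:\N\to\D$ be multiplicative, and suppose that $f$ satisfies~\eqref{eq:orth} for some $X_1<X_2<\cdots$. Then for every integer $h\ne0$ we have
$$\lim_{k\to\infty}\Elog_{x\le X_k}\Big|\frac1x\sum_{n\le x}f(n+h)g(n)\Big|^2=0.$$
\end{proposition}

To see the idea behind Proposition~\ref{prop:transfer}, take the Liouville function $\lambda$ and put $S(x)=\frac1x\sum_{n\le x}\lambda(n+1)\lambda(n)$. The logarithmic mean of $S(n)^2$ equals that of $\lambda(n+1)\lambda(n)S(n)$. Restricting to multiples of a typical prime $p$ hardly changes this mean, and turns the summand into $-\lambda(pn+1)\lambda(n)S(pn)$. Now let $p$ run over many primes of nearly equal size. The factor $\lambda(n)S(pn)$ barely moves, while the sequences $\lambda(pn+1)$ are orthogonal by~\eqref{eq:orth}. One bounded sequence cannot correlate with many orthogonal ones, so the mean is small.

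This is the argument of Daboussi~\cite{daboussi} and K\'atai~\cite{katai}, run with primes of nearly equal size. We have not seen it used to remove logarithmic weights. Tao's second moment argument for that purpose, described in~\cite[Section 1.2]{tt-ant}, would require four-point correlations.

Proposition~\ref{prop:auto} is essentially known. The scales come from Lemma~\ref{le:scales}, which is in substance the bounded case of~\cite[Lemma 5.3]{KMT} and goes back to Elliott~\cite{elliott-line}; see also~\cite{klurman}. Given these scales,~\eqref{eq:orth} is a special case of~\cite[Theorem 1.3]{tao}. We prove it directly, because this case is much easier than the general one. Dilation by a prime $p$ multiplies an autocorrelation by $|f(p)|^2\ge0$, so we can average over $p$ without twisting, and only rational frequencies survive. The entropy decrement method is due to Tao~\cite{tao}. Our version takes one prime at a time, conditions on the smaller primes as in~\cite{tt-duke}, and uses Pinsker's inequality (compare~\cite{tao-notes}). Averaging the resulting identity over primes by ergodic-theoretic means is an idea from~\cite{FH,tt-duke}.

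\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the results we quote. The scales are chosen in Section~\ref{sec:scales}, and Proposition~\ref{prop:auto} is proved in Section~\ref{sec:auto}. Section~\ref{sec:main} contains the proofs of Proposition~\ref{prop:transfer} and Theorem~\ref{thm:main}, and can be read directly after Section~\ref{sec:prelim}.

\section{Notation and some preliminaries}\label{sec:prelim}

\subsection{Arithmetic functions}

The letters $p,q$ denote primes, and $e(t)=e^{2\pi it}$. Functions on $\N$ are extended by zero to $\Z$. A property holds for \emph{almost all primes} if the exceptional primes have a convergent sum of reciprocals. Implied constants are absolute unless a subscript says otherwise.

\subsection{Averaging notation}

For a finite non-empty set $A\subset\N$, write
$$\Elog_{n\in A}F(n):=\Big(\sum_{n\in A}\frac1n\Big)^{-1}\sum_{n\in A}\frac{F(n)}n.$$
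Thus $\delta^+_{\log}(\mathcal{X})=\limsup_{X\to\infty}\Elog_{n\le X}1_{\mathcal{X}}(n)$.

A \emph{logarithmic mean along} $X_1<X_2<\cdots$ is a functional on bounded sequences of the form
$$\M F(n):=\lim_{k\to\mathcal{U}}\Elog_{n\le X_k}F(n),$$
where $\mathcal{U}$ is a non-principal ultrafilter on $\N$. To prove that $\Elog_{n\le X_k}F(n)\to0$, it suffices to show that every such mean of $F$ vanishes. Each mean is linear and positive, so the Cauchy--Schwarz and Bessel inequalities apply to it. A change of variables gives
\begin{align}\label{eq:invariance}
\M F(n+1)=\M F(n),\qquad \M F(mn)=\M m1_{m\mid n}F(n)\quad(m\in\N).
\end{align}
In particular, each residue class modulo $m$ has mean $1/m$.

\subsection{Results quoted}

We use the complex-valued form~\cite[Theorem A.1]{MRT} of the theorem of Matom\"aki and Radziwi\l{}\l{}~\cite{MR}, and only qualitatively.

\begin{lemma}[Multiplicative functions in short intervals]\label{le:MR}
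For every $\e>0$ there is $K(\e)$ with the following property. If $x\ge H\ge K(\e)$ are integers and $g:\N\to\D$ is multiplicative with $\inf_{|t|\le x}\D(g,n^{it};x)\ge K(\e)$, then
$$\frac1x\sum_{x\le n<2x}\Big|\frac1H\sum_{j=1}^Hg(n+j)\Big|^2\le\e.$$
\end{lemma}

Besides Mertens's theorems, we need two classical estimates. The first is Vinogradov's theorem that $\sum_{p\le P}e(p\alpha)=o(\pi(P))$ for each irrational $\alpha$; see~\cite[Chapters 13 and 21]{IK}. Apply it to $\alpha+j/m$ for $1\le j\le m$ and sum by parts. Since $\sum_{p\le P,\,p\equiv1\Mod m}1/p\gg_m\log\log P$ for large $P$, this gives
\begin{align}\label{eq:vinogradov}
\lim_{P\to\infty}\Elog_{p\le P,\ p\equiv1\Mod m}\,e(p\alpha)=0\qquad(\alpha\notin\mathbb{Q},\ m\in\N).
\end{align}
The second is Weyl's bound
\begin{align}\label{eq:weyl}
\zeta(\sigma+it)\ll\frac1{|t|}+\frac{\log(|t|+20)}{\log\log(|t|+20)}\qquad(1\le\sigma\le2,\ t\ne0).
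\end{align}
For $\sigma=1$ see~\cite[Theorem 5.16]{titchmarsh}. The rest follows from the Phragm\'en--Lindel\"of principle applied to $(\zeta(s)-\frac1{s-1})\frac{\log\log(s+20)}{\log(s+20)}$.

We write $\Ent$ for Shannon entropy and $\Inf$ for mutual information, with natural logarithms, and use their basic properties~\cite[Chapter 2]{CT}. Pinsker's inequality~\cite[Lemma 11.6.1]{CT} says that the joint law of two finite-valued random variables $W,Y$ is within $\ell^1$ distance $\sqrt{2\Inf(W;Y)}$ of the product of their laws.

\subsection{A reduction}

In proving Propositions~\ref{prop:auto} and~\ref{prop:transfer} we may assume that
\begin{align}\label{eq:large}
|f(p)|\ge1/2\quad\text{for almost all primes }p.
\end{align}
Indeed, let $\mathcal{P}$ be a finite set of primes with $|f(p)|<1/2$. Then $|f(n)|\le\prod_{p\in\mathcal{P}}(1-\frac12 1_{p\| n})$, and this periodic majorant has mean value $\prod_{p\in\mathcal{P}}(1-\frac{p-1}{2p^2})$. If~\eqref{eq:large} fails, the last product can be made arbitrarily small. Then $\sum_{n\le x}|f(n)|=o(x)$, and both propositions are trivial.

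\section{A lemma on pretentious distance}\label{sec:scales}

A non-pretentious function always satisfies the hypothesis of Theorem A along a subsequence.

\begin{lemma}[Choice of scales]\label{le:scales}
Let $f:\N\to\D$ be a non-pretentious multiplicative function. Then there are positive integers $X_1<X_2<\cdots$ such that, for every Dirichlet character $\chi$,
$$\inf_{|t|\le X_k}\D(f,\chi(n)n^{it};X_k)\xrightarrow[k\to\infty]{}\infty.$$
\end{lemma}

\begin{proof}
Let $x_j=2^{2^j}$, and suppose that no subsequence of $(x_j)$ works. Then there is $Q\in\N$ such that, for all large $j$, we have
$$\D(f,\chi_j(n)n^{it_j};x_j)\le Q$$
with some $|t_j|\le x_j$ and some character $\chi_j$ of modulus at most $Q$.

Put $r=Q!$. For $p>Q$ we have $\chi_j(p)^r=1$, and hence
$$|f(p)^r-p^{irt_j}|^2\le r^2|f(p)-\chi_j(p)p^{it_j}|^2\le2r^2\big(1-\Re(f(p)\overline{\chi_j}(p)p^{-it_j})\big).$$
Using this for both $j$ and $j+1$, we find that $u_j:=r(t_{j+1}-t_j)$ satisfies
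$$\D(1,n^{iu_j};x_j)^2=\sum_{p\le x_j}\frac{|p^{irt_{j+1}}-p^{irt_j}|^2}{2p}\ll_Q1.$$
By the Euler product and Mertens's theorems,
$$|\zeta(1+1/\log x_j+iu_j)|\asymp(\log x_j)\exp\big(-\D(1,n^{iu_j};x_j)^2\big)\gg_Q2^j.$$
If $u_j\ne0$, then~\eqref{eq:weyl} bounds the left-hand side by $O_Q(1/|u_j|+2^j/j)$, because $|u_j|\le2rx_j^2$. So $u_j\ll_Q2^{-j}$ for large $j$, and $t_j$ converges to some $t\in\mathbb{R}$.

Some character $\chi$ equals $\chi_j$ for infinitely many $j$. Taking the limit along these $j$ gives $\D(f,\chi(n)n^{it};y)\le Q$ for each fixed $y$. This contradicts the hypothesis on $f$.
\end{proof}

\section{Autocorrelations via entropy}\label{sec:auto}

\subsection{Dilating by a prime}

The following lemma holds for any logarithmic mean and does not involve multiplicativity.

\begin{lemma}[Entropy decrement]\label{le:entropy}
Let $u,v:\N\to\D$, $h\in\N$ and $\e>0$. Then for almost all primes $p$ we have
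$$\Delta_p:=\big|\M u(pn+ph)v(pn)-\M u(n+ph)v(n)\big|\le\e.$$
\end{lemma}

\begin{proof}
Rounding $u$ and $v$ to a finite $\e/8$-net of $\D$ changes each $\Delta_p$ by at most $\e/2$. It therefore suffices to prove that $\sum_p\Delta_p^2/p<\infty$ when $\xi(n):=(u(n),v(n))$ takes finitely many values.

We regard finite-valued functions of $n$ as random variables, with joint laws given by the mean. Put
$$W_N=(\xi(n+1),\ldots,\xi(n+N)),\qquad Y_p=n\bmod p,\qquad Z_p=(Y_q)_{q<p}.$$
By the Chinese remainder theorem, $Y_p$ is uniform and independent of $Z_p$.

The values of $Z_p$ at $n$ and at $n+1$ determine each other. Dropping $\xi(n+1)$ from the conditioning and using shift invariance, we therefore get
$$\Ent(\xi(n+N+1)\mid W_N,Z_p)\le\Ent(\xi(n+N)\mid W_{N-1},Z_p).$$
By the chain rule, $\Ent(W_N\mid Z_p)/N$ is the average of the first $N$ terms of this non-increasing sequence, so it is also non-increasing in $N$.

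Set $N_p=(h+1)p$ and $\eta_p=\Ent(W_{N_p}\mid Z_p)/N_p\ge0$. If $p'$ is the prime following $p$, then $Z_{p'}=(Z_p,Y_p)$. Independence and the monotonicity above give
\begin{align}\label{eq:decrement}
\Inf(W_{N_p};Y_p)\le\Inf(W_{N_p},Z_p;Y_p)=\Ent(W_{N_p}\mid Z_p)-\Ent(W_{N_p}\mid Z_{p'})\le N_p(\eta_p-\eta_{p'}).
\end{align}

Now consider the following function of $W_{N_p}$ and $y\in\Z/p\Z$:
$$\Phi(W_{N_p},y)=\sum_{j=1}^p1_{p\mid y+j}\,u(n+j+ph)v(n+j).$$
Only one $j$ contributes, so $|\Phi|\le1$. By~\eqref{eq:invariance}, the expectation of $\Phi(W_{N_p},Y_p)$ is $\M u(pn+ph)v(pn)$. If $Y_p$ is replaced by an independent copy, the expectation becomes $\M u(n+ph)v(n)$. Pinsker's inequality and~\eqref{eq:decrement} thus yield
$$\frac{\Delta_p^2}{p}\le2(h+1)(\eta_p-\eta_{p'}),$$
and the sum of the right-hand side over $p$ telescopes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:auto}}

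For the rest of this section, $f$ is a non-pretentious multiplicative function and the mean is taken along the scales from Lemma~\ref{le:scales}.

\begin{lemma}[Periodic twists]\label{le:periodic}
For every periodic $\psi:\N\to\mathbb{C}$ we have
\begin{align}\label{eq:short}
\lim_{H\to\infty}\M\Big|\frac1H\sum_{j=1}^Hf(n+j)\psi(n+j)\Big|^2=0.
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the set of multiplicative functions $\N\to\D$ that agree with some Dirichlet character at all large primes. Suppose first that $\psi\in\mathcal{C}$, with character $\chi$. For $0<\e<1$, $X_k^\e\le x\le X_k$ and $|t|\le x$, Mertens's theorem gives
$$\D(f\psi,n^{it};x)^2\ge\D(f,\overline{\chi}(n)n^{it};X_k)^2-O_{\e,\psi}(1).$$
So if $H\ge K(\e)$ is fixed and $k$ is large, Lemma~\ref{le:MR} applies to $f\psi$ at every integer $x$ in this range. Sum over dyadic $x$ and bound the terms $n\le2X_k^\e$ trivially. This shows that the mean in~\eqref{eq:short} is $O(\e)$, so~\eqref{eq:short} holds for $\psi\in\mathcal{C}$.

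By the triangle inequality, it remains to show that every periodic function lies in the linear span of $\mathcal{C}$. As $\mathcal{C}$ is closed under products, we need only treat the indicator of a class $b$ modulo a prime power $p^\ell$. If $p^\ell\mid b$, the indicator is $1-1_{p^\ell\nmid n}$, and both terms lie in $\mathcal{C}$. If $p^j\|b$ with $j<\ell$, it is a linear combination of the functions $1_{p^j\mid n}\chi(n/p^j)$, with $\chi$ a character modulo $p^{\ell-j}$. For $j=0$ such a function lies in $\mathcal{C}$, and for $j\ge1$ its sum with $\chi$ does.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:auto}]
The sequence $j\mapsto\M f(n+j)\overline{f}(n)$ is positive definite. By Herglotz's theorem, there is a finite positive measure $\nu$ on $\mathbb{R}/\Z$ such that
\begin{align}\label{eq:spectral}
\M\Big|\sum_jz_jf(n+j)\Big|^2=\int\Big|\sum_jz_je(j\alpha)\Big|^2\,d\nu(\alpha)
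\end{align}
for all finitely supported $(z_j)$. For rational $\beta$, take $z_j=e(-j\beta)/H$ for $1\le j\le H$. The right-hand side is at least $\nu(\{\beta\})$, while the left-hand side tends to $0$ as $H\to\infty$ by Lemma~\ref{le:periodic}. Hence $\nu(\mathbb{Q}/\Z)=0$.

By conjugation, we may assume in~\eqref{eq:orth} that $h:=a-b>0$. Put $v(n)=1_{n\equiv b\Mod m}\overline{f}(n)$. In view of~\eqref{eq:invariance}, we must show that
$$\gamma:=\M f(n+h)v(n)$$
vanishes. If $p\equiv1\Mod m$ and $p\nmid n(n+h)$, then
$$f(pn+ph)v(pn)=|f(p)|^2f(n+h)v(n).$$
For any $\e>0$, Lemma~\ref{le:entropy} therefore gives
$$|f(p)|^2\gamma=\M f(n+ph)v(n)+O(\e)$$
for almost all primes $p\equiv1\Mod m$. Average this logarithmically over the primes $p\le P$ with $p\equiv1\Mod m$. The exceptional primes have total weight $o(1)$ as $P\to\infty$, so~\eqref{eq:large}, Cauchy--Schwarz and~\eqref{eq:spectral} yield
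$$\frac{|\gamma|}4\le\Big(\int\big|\Elog_{p\le P,\ p\equiv1\Mod m}\,e(ph\alpha)\big|^2\,d\nu(\alpha)\Big)^{1/2}+O(\e)+o(1).$$
Since $\nu(\mathbb{Q}/\Z)=0$, the integral tends to $0$ by~\eqref{eq:vinogradov} and dominated convergence. As $\e$ is arbitrary, $\gamma=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Removing the logarithmic weight}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Fix a logarithmic mean along $(X_k)$, and put
$$c(n)=f(n+h)g(n),\qquad S(x)=\frac1x\sum_{n\le x}c(n),\qquad F(n)=c(n)\overline{S(n)}.$$
All three are bounded by $1$. We must show that $\M|S(n)|^2=0$.

\textbf{Step 1: linearizing.} For $n\ge2$ we have $S(n)-S(n-1)=(c(n)-S(n))/(n-1)$, and so
$$|S(n)|^2-|S(n-1)|^2=\frac2n\big(\Re F(n)-|S(n)|^2\big)+O(n^{-2}).$$
The left-hand side has bounded partial sums. Hence
\begin{align}\label{eq:linear}
\M|S(n)|^2=\Re\M F(n).
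\end{align}

\textbf{Step 2: choosing primes of nearly equal size.} The sequences $p1_{p\mid n}-1$ are pairwise orthogonal and have mean square $p-1$. Bessel's inequality and~\eqref{eq:invariance} give the following form of the Tur\'an--Kubilius inequality:
$$\sum_p\frac{|\M F(pn)-\M F(n)|^2}{p-1}\le1.$$
Let $0<\e<1$. By this bound and~\eqref{eq:large}, almost all primes satisfy
\begin{align}\label{eq:good}
|\M F(pn)-\M F(n)|\le\e,\qquad|f(p)|\ge1/2,\qquad p\ge1/\e.
\end{align}
These primes have a divergent sum of reciprocals, so some interval $[(1+\e)^j,(1+\e)^{j+1})$ contains a set $\mathcal{P}$ of at least $1/\e$ of them. Let $p_0=\min\mathcal{P}$.

Since $|S(y)-S(x)|\le2(y-x)/y$ for positive integers $x\le y$, we have $S(pn)=S(p_0n)+O(\e)$ for $p\in\mathcal{P}$. Also $g(pn)=g(p)g(n)$ unless $p\mid n$. Thus~\eqref{eq:good} gives
\begin{align}\label{eq:dilated}
\M F(n)=\M g(p)f(pn+h)\cdot g(n)\overline{S(p_0n)}+O(\e)\qquad(p\in\mathcal{P}).
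\end{align}

\textbf{Step 3: orthogonality.} Let $p,q\in\mathcal{P}$ be distinct. Outside one residue class modulo $p$ and one modulo $q$, we have
$$f(q)\overline{f}(p)\cdot f(pn+h)\overline{f}(qn+h)=f(pqn+qh)\overline{f}(pqn+ph).$$
As $qh\ne ph$, the right-hand side has mean $0$ by~\eqref{eq:orth}. Using~\eqref{eq:good}, we deduce that
$$\M f(pn+h)\overline{f}(qn+h)=O(\e).$$
Now average~\eqref{eq:dilated} over $p\in\mathcal{P}$, and remove the factor $g(n)\overline{S(p_0n)}$ by Cauchy--Schwarz. Expanding the square, we obtain
$$|\M F(n)|^2\ll\M\Big|\frac1{|\mathcal{P}|}\sum_{p\in\mathcal{P}}g(p)f(pn+h)\Big|^2+\e^2\ll\frac1{|\mathcal{P}|}+\e\ll\e.$$
So $\M F(n)=0$, and~\eqref{eq:linear} finishes the proof.
\end{proof}

\subsection{The set of scales}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(X_k)$ be given by Proposition~\ref{prop:auto} for $f_1$, and put
$$S_h(x)=\frac1x\sum_{n\le x}f_1(n+h)f_2(n),\qquad R(x)=\sum_{h\in\Z\setminus\{0\}}2^{-|h|}|S_h(x)|^2.$$
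By Proposition~\ref{prop:transfer} and dominated convergence, there are positive numbers $\e_k\to0$ with $\Elog_{x\le X_k}R(x)\le\e_k^2$. Define
$$\mathcal{X}=\bigcup_{k\ge1}\{x\in\N:\ x\le X_k,\ R(x)\le\e_k\}.$$
Markov's inequality gives $\Elog_{x\le X_k}1_{\mathcal{X}}(x)\ge1-\e_k$, so $\delta^+_{\log}(\mathcal{X})=1$. If $x\in\mathcal{X}$ and $x>X_j$, then $R(x)\le\sup_{k>j}\e_k$. Hence $S_h(x)\to0$ along $\mathcal{X}$ for every $h\ne0$. The theorem follows, since~\eqref{eq:corr} equals $S_{h_1-h_2}(x)+O(h_2/x)$.
\end{proof}

\end{document}
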